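\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{{\boldsymbol{B}}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
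\newcommand{\cX}{\mathcal{X}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title{Generalised regular variation on thick sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a measurable function $f$ has an expansion $f(xt) - f(t) = h_1(x) g_1(t) + \cdots + h_n(x) g_n(t) + o(g_n(t))$ as $t \to \infty$, with $g_{i+1} = o(g_i)$ and linearly independent $h_i$, but only for $x$ in some set $E \subset (0,\infty)$. We determine when this forces $f$ to be of generalised regular variation of order $n$. Call $E$ thick if the multiplicative group it generates is not a Lebesgue null set. For thick $E$, the expansion extends to all $x$, with a regularly varying rate vector, if and only if $1, h_1, \ldots, h_n$ are linearly independent on $E \setminus \{\sup E\}$ and on $E \setminus \{\inf E\}$. Neither $E$ nor the $g_i$ need be measurable, and $E$ may be a null set. For every set that is not thick there is a counterexample. This gives the characterisation theorem of Omey and Segers under optimal hypotheses. Their characterisation theorem for rate vectors is sharpened in the same way.
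\end{abstract}

\noindent\emph{Mathematics Subject Classification:} 26A12 (primary); 39B22, 28A05 (secondary).

\section{Introduction}
\label{S:intro}

This paper is about the set of values of $x$ for which an expansion
\begin{equation}
\label{E:f}
	f(xt) = f(t) + \sum_{i=1}^n h_i(x) g_i(t) + o(g_n(t)), \qquad t \to \infty,
\end{equation}
can hold. The function $f$ is real and measurable, and $\bg = (g_1, \ldots, g_n)'$ is a \emph{rate vector}: its components are eventually non-zero and $g_{i+1}(t) = o(g_i(t))$. We write $T$ for the set of all $x > 0$ for which \eqref{E:f} holds with some row vector $\bh(x) = (h_1(x), \ldots, h_n(x))$. Similarly, $S$ is the set of all $x > 0$ for which there is a matrix $\bA(x)$ with
\begin{equation}
\label{E:g}
	\bg(xt) = \bA(x) \bg(t) + o(g_n(t)), \qquad t \to \infty.
\end{equation}

For $n = 1$ and $g_1 \equiv 1$, relation \eqref{E:f} is Karamata's regular variation of $e^f$, and it is classical that $T = (0,\infty)$ as soon as $T$ contains a set of positive measure \citep[Theorem~1.4.1]{BGT}. For $n = 1$ and an arbitrary positive $g_1$, de Haan's theory identifies $h_1$ and shows that $g_1$ varies regularly, assuming that $T = (0,\infty)$ and $h_1 \not\equiv 0$ \citep[Theorem~B.2.1]{dHF06}. Orders two and three are treated by \citet{dHS96} and \citet{FAdHL06}, and general $n$ by \citet{WC05}. At first order there is also a substantial literature on weakening the quantifier on $x$, in which measurability is exchanged for side conditions of Heiberg--Seneta type; see \citet[Theorems~1.4.3 and~3.2.5]{BGT} and \citet{BO18, BO20}.

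\citet{OS} asked how large $T$ and $S$ have to be in order to be all of $(0,\infty)$, and their two characterisation theorems are the closest earlier results. Their Theorem~3.9 assumes that $\bg$ is measurable and that there are $x_1, \ldots, x_n \in T$ such that the matrix $(h_j(x_i))$ is invertible and the set
\begin{equation}
\label{E:Tx}
	\{ y \in T : x_1 y, \ldots, x_n y \in T \}
\end{equation}
contains a set of positive measure and meets both $(0,1)$ and $(1,\infty)$. It concludes that $S = T = (0,\infty)$ and that
\begin{equation}
\label{E:form}
	\bA(x) = x^{\bB}, \qquad \bh(x) = \bc \int_1^x u^{\bB} u^{-1} \dd u, \qquad x > 0,
\end{equation}
for an upper triangular matrix $\bB$ and a row vector $\bc$. Their Theorem~3.6 says that for measurable $\bg$ one has $S = (0,\infty)$ and $\bA(x) = x^{\bB}$, provided $S$ contains a set of positive measure and meets both $(0,1)$ and $(1,\infty)$.

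Two questions remain.
\begin{itemize}
\item From exactly which sets $E \subset T$ can \eqref{E:f} be extended to $(0,\infty)$?
\item Given such a set, what is the weakest assumption on the limit functions that allows the extension?
\end{itemize}
We answer both. The right sets are the \emph{thick} ones, those generating a multiplicative group that is not Lebesgue null. They include many null sets, such as the exponential of the Cantor set. If $E \subset T$ is thick and $h_1, \ldots, h_n$ are linearly independent on $E$, then the following are equivalent (Theorem~\ref{T:main}):
\begin{itemize}
\item $S = T = (0,\infty)$ and \eqref{E:form} holds;
\item $1, h_1, \ldots, h_n$ are linearly independent on $E \setminus \{\sup E\}$ and on $E \setminus \{\inf E\}$;
\item $g_n(xt) = O(g_n(t))$ for one $x > 1$ and one $x < 1$.
\end{itemize}
The rate vector need not be measurable. Thus the only obstruction sits at a largest or smallest point of $E$. This obstruction does occur, and no set that fails to be thick will do (Section~\ref{S:examples}). In the theorem on rate vectors, too, positive measure can be replaced by thickness (Theorem~\ref{T:rv}). To our knowledge Theorem~\ref{T:main} is new already for $n = 1$.

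The proof of \citet{OS} solves \eqref{E:f} for $\bg$ at the points $x_i$ and again at the points $x_i y$, which explains the set \eqref{E:Tx}. A thick set need not contain two distinct dilates of any pair of points, so a different method is needed. Nor is it enough to multiply elements together: by \citet{Haight73}, there are thick sets that generate a null semigroup. We instead regard \eqref{E:f} as an asymptotic Levi-Civita equation on a restricted domain; for exact equations of this kind see \citet{AK64} and \citet{AS16}. A degree count in a module of sequences of functions shows that approximate solutions behave like exponential polynomials, provided the error is measured on a scale that does not vary too fast. Such a scale is constructed from a quantile of $|g_n|$, using Ruzsa's triangle inequality and an iteration over level sets in the manner of De Giorgi.

\subsection{Outline}

Section~\ref{S:thick} introduces thick sets and difference operators, and proves a lemma that removes exceptional null sets. Approximate solutions of difference equations are studied in Section~\ref{S:rigid}, and the scale is constructed in Section~\ref{S:scale}. These two sections are independent of each other. They are combined in Section~\ref{S:char} to give the characterisation theorems. The examples in Section~\ref{S:examples} show that the hypotheses cannot be relaxed.

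\subsection{Conventions}

Measure means Lebesgue measure, and $|A|$ is the outer measure of $A \subset \RR$. We write $\langle A \rangle$ for the additive group generated by $A$, and $kA = A + \cdots + A$ with $k$ summands. Functions defined near infinity are extended by zero. The symbols $o$, $O$ and $\sim$ refer to $t \to \infty$ or $s \to \infty$ with all other variables fixed; no uniformity is implied. \citet{OS} also require each $g_i$ to be eventually of constant sign, which we do not need. Their results are numbered as in the preprint of January 2009.

Three classical facts will be used.
\begin{itemize}
\item[(F1)] A measurable subgroup of $\RR$ that is not null equals $\RR$ \citep[Corollary~1.1.4]{BGT}.
\item[(F2)] The projection on $\RR$ of a Borel subset of $\RR \times \RR^p$ is measurable \citep[Theorem~21.10]{Kechris}.
\item[(F3)] A measurable homomorphism from $\RR$ into the invertible real $p \times p$ matrices has the form $y \mapsto e^{y\bB}$ \citep[Section~VIII.1]{DS58}.
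\end{itemize}

\section{Thick sets and difference operators}
\label{S:thick}

From here until Section~\ref{S:char} we work on the additive group $\RR$.

\subsection{Thick sets}

\begin{definition}
A set $E \subset \RR$ is \emph{thick} if $\langle E \rangle$ is not a null set. A subset of the multiplicative group $(0,\infty)$ is thick if its image under the logarithm is thick.
\end{definition}

Sets of positive outer measure are thick. So is the Cantor set $C$, because $C + C = [0,2]$. So is every Hamel basis, because countably many dilates of the group it generates cover $\RR$. By (F1) and (F2), a Borel set is thick if and only if it generates $\RR$.

\begin{lemma}
\label{L:thick}
Let $E \subset \RR$ be thick.
\begin{itemize}
\item[(a)] There is $k \geq 1$ such that $|kE - kE| > 0$.
\item[(b)] If $Z$ is countable, then $E \setminus Z$ is thick. In particular, $E$ is uncountable.
\item[(c)] If $E$ is the union of an increasing sequence of sets $E_r$, then some $E_r$ is thick.
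\end{itemize}
\end{lemma}

\begin{proof}
A countable union of null sets is null. For (a), fix $u \in E$ and note that $\langle E \rangle$ is the union of the sets $kE - kE + lu$ over $k \geq 1$ and $l \in \ZZ$. For (b), use $\langle E \rangle \subset \langle E \setminus Z \rangle + \langle Z \rangle$. For (c), use $\langle E \rangle = \bigcup_r \langle E_r \rangle$.
\end{proof}

\subsection{Difference operators}
\label{SS:diff}

Put $\tau_y \phi(s) = \phi(s+y)$. A \emph{difference operator} is a finite real linear combination $Q = \sum_i a_i \tau_{y_i}$. Any two difference operators commute. We say that $Q$ is supported on a set if all $y_i$ lie in it, and for a function $v$ on that set we write $Q[v] = \sum_i a_i v(y_i)$.

Throughout Sections~\ref{S:thick} and~\ref{S:rigid}, $E \subset \RR$ is thick and $V$ is a finite-dimensional space of real functions on $E$ containing the constants. Let $V^\perp$ be the set of difference operators $Q$ supported on $E$ such that $Q[v] = 0$ for all $v \in V$.

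A \emph{node set} is a finite set $U \subset E$ for which the restriction map $V \to \RR^U$ is bijective. If no non-zero element of $V$ vanishes identically on $X \subset E$, then $X$ contains a node set. Given a node set $U$, let $(\ell_\omega)_{\omega \in U}$ be the basis of $V$ for which $v = \sum_{\omega} v(\omega) \ell_\omega$ for all $v \in V$. Then
\begin{equation}
\label{E:Qu}
	Q_u = \tau_u - \sum_{\omega \in U} \ell_\omega(u) \tau_\omega \in V^\perp, \qquad u \in E.
\end{equation}
Consequently, a function $v$ on $E$ belongs to $V$ if and only if $Q[v] = 0$ for all $Q \in V^\perp$.

Let $W$ be the space of real-analytic functions $w$ on $\RR$ such that $(\tau_y w)|_E \in V$ for every $y \in \RR$. It contains the constants and is translation invariant. A non-zero analytic function has only countably many zeros, so the restriction map $W \to V$ is injective by Lemma~\ref{L:thick}(b). Hence $W$ is finite-dimensional. It is therefore closed under pointwise limits, and so under differentiation. Let $W^\perp$ be the set of difference operators $Q$, with arbitrary support, such that $Q[w] = 0$ for all $w \in W$. We write $V = W|_E$ if the restriction map is onto.

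\subsection{Exceptional sets}

The next lemma will convert statements that hold almost everywhere into statements that hold everywhere.

\begin{lemma}
\label{L:null}
Suppose that $V = W|_E$. Let $N \subset \RR$ be a null set such that, for every $y \in \RR$ and every node set $U$,
\begin{equation}
\label{E:null}
	(y + U) \cap N = \emptyset \quad \Longrightarrow \quad (y + E) \cap N = \emptyset.
\end{equation}
Then $N$ is empty.
\end{lemma}

\begin{proof}
Fix a node set $U$. The set $N + \langle U \rangle$ is null and also satisfies \eqref{E:null}, so we may assume that $N = N + \langle U \rangle$. If $y \notin N$, then $y + U$ misses $N$, and hence so does $y + E$. In other words,
\begin{equation}
\label{E:back}
	N - E \subset N.
\end{equation}

For $y \in N$, put $X_y = \{ u \in E : y + u \notin N \}$, and let $V_y$ be the space of all $v \in V$ vanishing on $X_y$. Then $V_y \neq \{0\}$. Otherwise $X_y$ would contain a node set and $y + E$ would miss $N$, whereas $y + U \subset N$. Moreover, if $u \in E$ and $y + u \in N$, then $X_y \subset X_{y+u}$ by \eqref{E:back}, so that $V_{y+u} \subset V_y$.

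Suppose that $N \neq \emptyset$. Choose $y \in N$ with $\dim V_y$ minimal, take a non-zero $v \in V_y$, and put $E' = \{ u \in E : v(u) \neq 0 \}$. Since $v$ is the restriction of an analytic function, $E'$ is thick by Lemma~\ref{L:thick}(b). Let $z \in N$ satisfy $V_z = V_y$, and let $u \in E'$. Then $u \notin X_z$, so $z + u \in N$, and $V_{z+u} = V_y$ by minimality. Induction gives $y + kE' \subset N$ for all $k$. By \eqref{E:back}, $y + kE' - kE' \subset N$ for all $k$, contrary to Lemma~\ref{L:thick}(a).
\end{proof}

\section{Approximate solutions of difference equations}
\label{S:rigid}

We show that a sequence of measurable functions which is asymptotically annihilated by $V^\perp$ is also asymptotically annihilated by $W^\perp$. The functions are not assumed to be bounded in any sense. This matters later, since $f$ is usually much larger than the remainder in \eqref{E:f}.

\subsection{Convergence in measure}

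\begin{lemma}
\label{L:degree}
Let $\cU$ and $\cU'$ be $p$-dimensional real subspaces of a torsion-free module over the polynomial ring $\RR[\xi]$. Then $\cU \cap \xi^i \cU' \neq \{0\}$ for at most $p^2$ integers $i \geq 0$.
\end{lemma}

\begin{proof}
The submodule generated by $\cU + \cU'$ is finitely generated and torsion-free, so it may be identified with some $\RR[\xi]^q$. Define the degree of a non-zero element as the largest degree of its components. Elements of distinct degrees are linearly independent over $\RR$, so at most $p$ degrees occur in each of $\cU$ and $\cU'$. If $\psi = \xi^i \psi' \neq 0$, then $i = \deg \psi - \deg \psi'$.
\end{proof}

\begin{proposition}
\label{P:rigid}
Let $\phi_1, \phi_2, \ldots$ be real measurable functions on $\RR$. If $Q\phi_m \to 0$ locally in measure for every $Q \in V^\perp$, then $Q\phi_m \to 0$ locally in measure for every $Q \in W^\perp$.
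\end{proposition}

\begin{proof}
Let $\cX$ be the vector space of sequences of real measurable functions on $\RR$, modulo the sequences that tend to zero locally in measure. Difference operators act on $\cX$, and each $\tau_y$ acts bijectively. Let $\phi \in \cX$ be the class of $(\phi_m)$, and fix a node set $U$. By \eqref{E:Qu} and commutativity,
\begin{equation}
\label{E:rec}
	\tau_u \psi = \sum_{\omega \in U} \ell_\omega(u) \tau_\omega \psi, \qquad u \in E,
\end{equation}
whenever $\psi$ is a linear combination of translates of $\phi$.

We record a measurability property. For fixed $\psi^{(1)}, \ldots, \psi^{(q)} \in \cX$,
\begin{equation}
\label{E:Borel}
	\Bigl\{ (a, y) \in \RR^q \times \RR^q : \sum_{i=1}^q a_i \tau_{y_i} \psi^{(i)} = 0 \Bigr\} \quad \text{is a Borel set.}
\end{equation}
Indeed, a sequence $(\psi_m)$ represents $0$ if and only if $\rho(\psi_m) \to 0$, where $\rho(\psi) = \int \min(1, |\psi(z)|) e^{-|z|} \dd z$. For each $m$, the number $\rho(\sum_i a_i \tau_{y_i} \psi^{(i)}_m)$ depends continuously on $(a,y)$, because translation is continuous for local convergence in measure.

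\step{Step 1: for each $\delta \neq 0$, some non-zero polynomial in $\tau_\delta$ annihilates $\phi$.}
Let $\cN \subset \cX$ consist of the elements annihilated by a non-zero polynomial in $\tau_\delta$. This is a translation invariant subspace. We denote images in $\bar\cX = \cX/\cN$ by a bar, and suppose that $\bar\phi \neq 0$.

For every integer $J \geq 1$, the space $\bar\cX$ is torsion-free over $\RR[\xi]$ with $\xi$ acting as $\tau_{\delta/J}$. The reason is that every non-zero polynomial $r(\xi)$ divides a non-zero polynomial in $\xi^J$, the powers of $\xi^J$ being linearly dependent modulo $r$.

Choose $k$ with $|kE - kE| > 0$. Let $\cU$ be the span of the elements $\tau_\omega \bar\phi$ with $\omega \in kU$, let $p = \dim \cU$, and put
\[
	Y = \{ y \in \RR : \cU \cap \tau_y \cU \neq \{0\} \}.
\]
Applying \eqref{E:rec} $k$ times gives $\tau_a \bar\phi \in \cU$ for all $a \in kE$. For $a, b \in kE$ we have $0 \neq \tau_a \bar\phi = \tau_{a-b} \tau_b \bar\phi$. Hence $Y \supset kE - kE$, and $Y$ is not null.

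The set $Y$ is measurable. To see this, lift a basis of $\cU$ to $\psi^{(1)}, \ldots, \psi^{(p)} \in \cX$. Then $y \in Y$ if and only if there are a non-zero polynomial $r$ and vectors $a, a' \in \RR^p$ with $a \neq 0$ such that
\[
	r(\tau_\delta) \sum_{i=1}^p \bigl( a_i \psi^{(i)} - a_i' \tau_y \psi^{(i)} \bigr) = 0.
\]
For each degree of $r$, this is a Borel condition on $(y, r, a, a')$ by \eqref{E:Borel}. So (F2) applies.

Lemma~\ref{L:degree} with $\cU' = \tau_y \cU$ shows that, for every $y$ and $J$, at most $p^2$ of the points $y + i\delta/J$ with $0 \leq i < J$ belong to $Y$. Integrate over $y$ in an interval of length $|\delta|/J$. It follows that $Y$ has measure at most $p^2 |\delta|/J$ in every interval of length $|\delta|$. Letting $J \to \infty$, we find that $Y$ is null, a contradiction.

\step{Step 2: the translates of $\phi$ span a finite-dimensional space.}
Let $\cM$ be the span of all elements $\prod_{\omega \in U} \tau_\omega^{j_\omega} \phi$ with integers $j_\omega \geq 0$. By Step~1 it is finite-dimensional, and by \eqref{E:rec} it is mapped into itself by $\tau_u$ for every $u \in E$. We may assume that $\cM \neq \{0\}$. Since translations are injective, the set
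\[
	\Gamma = \{ y \in \RR : \tau_y \cM \subset \cM \}
\]
is a group, and it contains $E$. For $y \in \Gamma$, let $M(y)$ be the matrix of $\tau_y$ in a fixed basis of $\cM$. The graph of $M$ is a Borel set by \eqref{E:Borel}. By (F2), both $\Gamma$ and the function $M$ are measurable. Hence $\Gamma = \RR$ by (F1), and the entries of $M$ are analytic by (F3).

\step{Step 3: conclusion.}
An operator $Q = \sum_i a_i \tau_{y_i} \in V^\perp$ annihilates $\phi$ and hence all of $\cM$. Thus $\sum_i a_i M(y_i) = 0$, and multiplication by $M(y)$ gives $\sum_i a_i M(y + y_i) = 0$ for all $y$. So every entry $w$ of $M$ satisfies $Q[\tau_y w] = 0$ for all $Q \in V^\perp$ and all $y$, which means that $w \in W$. If now $Q = \sum_i a_i \tau_{y_i} \in W^\perp$, then $\sum_i a_i M(y_i) = 0$, and therefore $Q\phi = 0$.
\end{proof}

\subsection{Pointwise convergence}

Call an eventually positive function $\theta$ a \emph{scale} if $\theta(s+y) = O(\theta(s))$ for every $y \in \RR$. A scale need not be measurable.

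\begin{proposition}
\label{P:point}
Suppose that $V = W|_E$. Let $F$ be measurable and let $\theta$ be a scale. If $QF = o(\theta)$ for every $Q \in V^\perp$, then $QF = o(\theta)$ for every $Q \in W^\perp$.
\end{proposition}

\begin{proof}
Let $P \in W^\perp$, let $s_m \to \infty$, and put $\phi_m(y) = F(s_m + y)/\theta(s_m)$. For $Q \in V^\perp$ we have $Q\phi_m \to 0$ pointwise, and hence locally in measure. By Proposition~\ref{P:rigid}, $\psi_m = P\phi_m \to 0$ locally in measure. After passing to a subsequence, the set $N = \{ y : \psi_m(y) \not\to 0 \}$ is null.

For any node set and any $u \in E$, we have $Q_u \psi_m = P Q_u \phi_m \to 0$ pointwise. Thus $N$ satisfies \eqref{E:null}, and it is empty by Lemma~\ref{L:null}. In particular, $PF(s_m)/\theta(s_m) = \psi_m(0) \to 0$. Every sequence $s_m \to \infty$ has a subsequence with this property, so $PF = o(\theta)$.
\end{proof}

\section{Construction of a scale}
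\label{S:scale}

The remainder in \eqref{E:f} is not known in advance to be a scale. In this section we find a scale that describes its typical size. The first lemma is the triangle inequality of Ruzsa \citep[see][Lemma~2.6]{TV06}, in a form that allows a non-measurable set.

\begin{lemma}
\label{L:Ruzsa}
Let $A$ and $A'$ be measurable sets of finite measure, and let $D \subset \RR$ be a bounded set with $A - D \subset A'$. Then $|A| \, |D - D| \leq |A'|^2$.
\end{lemma}

\begin{proof}
The function $\kappa(y) = |A' \cap (A' + y)|$ is measurable and has integral $|A'|^2$. If $y = d - d'$ with $d, d' \in D$, then $A - d' = (A - d) + y$ is contained in both $A'$ and $A' + y$. So $\kappa \geq |A|$ on $D - D$, and Markov's inequality gives the result.
\end{proof}

\begin{proposition}
\label{P:scale}
Let $G$ be measurable and eventually non-zero. Suppose that there are a thick set $E$ and non-empty finite sets $U \subset \RR$, $\Delta_- \subset (-\infty, 0)$ and $\Delta_+ \subset (0, \infty)$ such that
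\begin{align}
\label{E:dom}
	G(s+u) &= O\Bigl( \max_{\omega \in U} |G(s+\omega)| \Bigr) \qquad \text{for every } u \in E, \\
\label{E:two}
	G(s) &= O\Bigl( \max_{\delta \in \Delta} |G(s+\delta)| \Bigr) \qquad \text{for } \Delta = \Delta_- \text{ and for } \Delta = \Delta_+.
\end{align}
Then there is a scale $\theta$ such that, for every sequence $s_m \to \infty$, the functions $\gamma_m(y) = G(s_m+y)/\theta(s_m)$ have the following properties.
\begin{itemize}
\item[(a)] For every $L > 0$,
\[
	\lim_{M \to \infty} \limsup_{m \to \infty} \bigl| \{ y \in [-L,L] : |\gamma_m(y)| > M \} \bigr| = 0.
\]
\item[(b)] The sequence $(\gamma_m)$ does not tend to zero locally in measure.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\lambda$ and $\lambda_0$ be the largest and the smallest absolute value of an element of $\Delta_- \cup \Delta_+$. Put $I = [0, \lambda]$ and
\[
	\mu_s(\alpha) = \bigl| \{ y \in I : |G(s+y)| > \alpha \} \bigr|, \qquad \alpha > 0.
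\]
Below, `for large $s$' always means beyond a threshold that does not depend on $\alpha$.

\step{Step 1: longer intervals.}
We claim that for each $L > 0$ there are constants $C_L$ and $N_L$ such that, for large $s$ and all $\alpha > 0$,
\begin{equation}
\label{E:long}
	\bigl| \{ y \in [-L,L] : |G(s+y)| > C_L \alpha \} \bigr| \leq N_L \, \mu_s(\alpha).
\end{equation}
Let $C \geq 1$ be a constant valid in both parts of \eqref{E:two}, and let $y \in [-L,L]$. If $y > \lambda$, there is $\delta \in \Delta_-$ with $|G(s+y)| \leq C |G(s+y+\delta)|$, and then $0 < y + \delta \leq y - \lambda_0$. If $y < 0$, the same inequality holds with some $\delta \in \Delta_+$, and then $y + \lambda_0 \leq y + \delta < \lambda$. Repeating this, we reach $I$ in at most $J = \lceil L/\lambda_0 \rceil$ steps. Hence there is $\delta$ in the finite set $\Delta_L = J(\Delta_- \cup \Delta_+ \cup \{0\})$ such that
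\[
	y + \delta \in I \quad \text{and} \quad |G(s+y)| \leq C^J |G(s+y+\delta)|.
\]
This gives \eqref{E:long} with $C_L = C^J$ and $N_L = \#\Delta_L$.

\step{Step 2: a quadratic inequality.}
By \eqref{E:dom}, $E$ is the increasing union of the sets
\[
	E_r = \Bigl\{ u \in E \cap [-r,r] : |G(s+u)| \leq r \max_{\omega \in U} |G(s+\omega)| \text{ for all } s \geq r \Bigr\}, \qquad r = 1, 2, \ldots
\]
By Lemma~\ref{L:thick}, we can fix $r$ and $k$ such that the bounded set $D = kE_r$ satisfies $|D - D| > 0$. Applying the defining inequality $k$ times, we get, for large $s$ and simultaneously for all $d \in D$,
\begin{equation}
\label{E:domk}
	|G(s+d)| \leq r^k \max_{\omega \in kU} |G(s+\omega)|.
\end{equation}
Choose $L$ with $I - D + kU \subset [-L,L]$, put $K = r^k C_L$, and define
\[
	A = \{ y \in I : |G(s+y)| > K\alpha \}, \qquad
	A_L = \{ y \in [-L,L] : |G(s+y)| > C_L \alpha \}.
\]
For $y \in A$ and $d \in D$, use \eqref{E:domk} with $s + y - d$ in place of $s$. It yields $\omega \in kU$ with $y - d + \omega \in A_L$. Therefore $A - D \subset A_L - kU$, and the latter set has measure at most $\#(kU) N_L \, \mu_s(\alpha)$ by \eqref{E:long}. By Lemma~\ref{L:Ruzsa}, there is a constant $K'$ such that, for large $s$ and all $\alpha > 0$,
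\begin{equation}
\label{E:quad}
	\mu_s(K\alpha) \leq K' \mu_s(\alpha)^2.
\end{equation}

\step{Step 3: the scale.}
Fix $\eta \in (0, \lambda)$ with $K'\eta \leq 1/2$. For large $s$, the function $\mu_s$ is non-increasing and right-continuous, with limits $\lambda$ at zero and $0$ at infinity. So
\[
	\theta(s) = \min \{ \alpha > 0 : \mu_s(\alpha) \leq \eta \}
\]
is well defined and positive. Letting $\alpha \uparrow \theta(s)$ gives $|\{ y \in I : |G(s+y)| \geq \theta(s) \}| \geq \eta$, which proves (b).

By \eqref{E:quad} and induction, $\mu_s(K^j \theta(s)) \leq 2^{-j}\eta$ for all $j \geq 0$. Together with \eqref{E:long}, this shows that for every $L > 0$, for large $s$ and for all $j \geq 0$,
\[
	\bigl| \{ y \in [-L,L] : |G(s+y)| > C_L K^j \theta(s) \} \bigr| \leq 2^{-j} N_L \eta.
\]
This proves (a). Finally, given $y \in \RR$, choose $L$ with $y + I \subset [-L,L]$ and $j$ with $2^j \geq N_L$. The last display gives $\mu_{s+y}(C_L K^j \theta(s)) \leq \eta$. Thus $\theta(s+y) \leq C_L K^j \theta(s)$ for large $s$, and $\theta$ is a scale.
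\end{proof}

\section{Characterisation theorems}
\label{S:char}

We return to \eqref{E:f} and \eqref{E:g}, starting with two elementary remarks on rate vectors. First, if $\ba$ is a non-zero row vector whose first non-zero entry is $a_j$, then
\begin{equation}
\label{E:lead}
	\ba \bg(t) \sim a_j g_j(t), \qquad \text{and hence} \qquad g_n(t) = O(\ba \bg(t)).
\end{equation}
In particular, $\bh(x)$ and $\bA(x)$ are unique when they exist, and $\bh(1) = \boldsymbol{0}$.

Second, $\bA(x)$ is upper triangular for $x \in S$ \citep[Proposition~2.2]{OS}. Indeed, $g_1(xt) = O(g_1(t))$. If $g_{i-1}(xt) = O(g_{i-1}(t))$, then $g_i(xt) = o(g_{i-1}(t))$, so that $A_{ij}(x) = 0$ for $j < i$ by \eqref{E:lead}, and $g_i(xt) = O(g_i(t))$.

\subsection{Extending the expansion}
\label{SS:extend}

Put $F(s) = f(e^s)$, $\bG(s) = \bg(e^s)$ and $\bH(u) = \bh(e^u)$. In this subsection $f$ is measurable and $E \subset \RR$ is a thick set such that
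\begin{equation}
\label{E:add}
	F(s+u) = F(s) + \bH(u) \bG(s) + o(G_n(s)), \qquad u \in E.
\end{equation}
Let $V$ be the span of $1, H_1, \ldots, H_n$ on $E$, and let $W$ be as in Subsection~\ref{SS:diff}. For every difference operator $Q$ supported on $E$,
\begin{equation}
\label{E:QF}
	QF(s) = Q[1] F(s) + \sum_{i=1}^n Q[H_i] G_i(s) + o(G_n(s)).
\end{equation}
In particular, $QF = o(G_n)$ for $Q \in V^\perp$.

\begin{lemma}
\label{L:extend}
Let $\theta$ be a scale.
\begin{itemize}
\item[(a)] Let $s_m \to \infty$. Suppose that $QF(s_m + \cdot)/\theta(s_m) \to 0$ locally in measure for every $Q \in V^\perp$, and that no subsequence of $G_n(s_m + \cdot)/\theta(s_m)$ tends to zero almost everywhere. Then $V = W|_E$.
\item[(b)] Suppose that $V = W|_E$ and $G_n = O(\theta)$. Extend each $H_i$ from $E$ to an element of $W$. Then
\begin{equation}
\label{E:all}
	F(s+y) = F(s) + \bH(y) \bG(s) + o(\theta(s)), \qquad y \in \RR.
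\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Fix a node set $U$.

(a) Suppose that $W|_E$ is a proper subspace of $V$. Then there is $Q \in W^\perp$, supported on $U$, such that $Q[v] \neq 0$ for some $v \in V$. Since $1 \in W$, we have $Q[1] = 0$, and so $Q[H_i] \neq 0$ for some $i$. By \eqref{E:QF} and \eqref{E:lead}, $G_n = O(QF)$. But Proposition~\ref{P:rigid} shows that $QF(s_m + \cdot)/\theta(s_m)$ tends to zero locally in measure, and hence almost everywhere along a subsequence. The same then holds for $G_n(s_m + \cdot)/\theta(s_m)$, a contradiction.

(b) Extend each $\ell_\omega$ to an element of $W$. Since restriction to $E$ is injective, $w = \sum_\omega w(\omega) \ell_\omega$ on $\RR$ for all $w \in W$. So $\tau_y - \sum_\omega \ell_\omega(y) \tau_\omega \in W^\perp$ for every $y \in \RR$. Proposition~\ref{P:point} gives
\[
	F(s+y) = \sum_{\omega \in U} \ell_\omega(y) F(s+\omega) + o(\theta(s)).
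\]
Insert \eqref{E:add} for $u = \omega$, and use $\sum_\omega \ell_\omega(y) = 1$ and $\sum_\omega \ell_\omega(y) \bH(\omega) = \bH(y)$.
\end{proof}

When the remainder is already known to be a scale, this settles the matter without any independence assumption.

\begin{proposition}
\label{P:ORV}
Let $f$ be measurable, and let $\bg$ be a rate vector such that $g_n(xt) = O(g_n(t))$ for all $x > 0$. If $T$ is thick, then $T = (0,\infty)$ and $\bh$ is analytic.
\end{proposition}

\begin{proof}
Take $E = \log T$, $\theta = |G_n|$ and any sequence $s_m \to \infty$. For $Q \in V^\perp$, the measurable functions $QF(s_m + \cdot)/\theta(s_m)$ tend to zero pointwise. For every $y$, the numbers $|G_n(s_m + y)|/\theta(s_m)$ are eventually bounded away from zero. So both parts of Lemma~\ref{L:extend} apply.
\end{proof}

\subsection{Generalised regular variation}

We can now prove the main result.

\begin{theorem}[Characterisation theorem on thick sets]
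\label{T:main}
Let $f$ be a real measurable function defined in a neighbourhood of infinity, and let $\bg$ be a rate vector, not necessarily measurable. Suppose that \eqref{E:f} holds for every $x$ in a thick set $E \subset (0,\infty)$, and that $h_1, \ldots, h_n$ are linearly independent on $E$. The following are equivalent.
\begin{itemize}
\item[(i)] There are an upper triangular matrix $\bB \in \RR^{n \times n}$ and a row vector $\bc \in \RR^{1 \times n}$ such that, for every $x > 0$,
\begin{align*}
	\bg(xt) &= x^{\bB} \bg(t) + o(g_n(t)), \\
	f(xt) &= f(t) + \bc \int_1^x u^{\bB} u^{-1} \dd u \; \bg(t) + o(g_n(t)).
\end{align*}
\item[(ii)] The functions $1, h_1, \ldots, h_n$ are linearly independent on $E \setminus \{\sup E\}$ and also on $E \setminus \{\inf E\}$.
\item[(iii)] We have $g_n(xt) = O(g_n(t))$ for at least one $x > 1$ and at least one $x < 1$.
\end{itemize}
\end{theorem}

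\begin{proof}
Assume (i). Then $g_n(xt)/g_n(t) \to x^{B_{nn}}$, which gives (iii). Also, $\bh$ is analytic on $(0,\infty)$. A linear combination of $1, h_1, \ldots, h_n$ that vanishes on an uncountable set therefore vanishes everywhere. Its constant term is zero because $\bh(1) = \boldsymbol{0}$, and then its other coefficients are zero by independence. This gives (ii).

Now assume (ii) or (iii). Neither condition is lost if the point $1$ is added to $E$, so we suppose that $1 \in E$. We switch to the notation of Subsection~\ref{SS:extend} and write $E$ for $\log E$. Since $0 \in E$ and $\bH(0) = \boldsymbol{0}$, the functions $1, H_1, \ldots, H_n$ form a basis of $V$.

\step{Step 1: domination.}
Let $U$ be any node set. There is a difference operator $P$ supported on $U$ with $P[1] = 0$, $P[H_i] = 0$ for $i < n$, and $P[H_n] = 1$. By \eqref{E:QF}, $PF \sim G_n$. For $u \in E$, the operator $Q_u$ in \eqref{E:Qu} satisfies $Q_u F = o(G_n)$. Hence
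\[
	PF(s+u) - \sum_{\omega \in U} \ell_\omega(u) PF(s+\omega) = P(Q_u F)(s) = o\Bigl( \max_{\omega \in U} |G_n(s+\omega)| \Bigr).
\]
It follows that
\begin{equation}
\label{E:domall}
	G_n(s+u) = O\Bigl( \max_{\omega \in U} |G_n(s+\omega)| \Bigr) \qquad \text{for every node set $U$ and every $u \in E$.}
\end{equation}
Replacing $G_n$ by an asymptotically equivalent function affects none of \eqref{E:add}, (i), (ii) and (iii). Since $PF$ is measurable, we may assume from now on that $G_n$ is measurable.

\step{Step 2: a scale.}
We check \eqref{E:two} for $G_n$. Under (iii) it holds with one-point sets $\Delta_-$ and $\Delta_+$. Under (ii) there is a node set $U \subset E \setminus \{\sup E\}$, and hence a point $u \in E$ with $u > \max U$. Then \eqref{E:domall} gives \eqref{E:two} with $\Delta_- = U - u$. The set $\Delta_+$ is obtained from $E \setminus \{\inf E\}$ in the same way. Let $\theta$ be the scale that Proposition~\ref{P:scale} provides for $G = G_n$.

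\step{Step 3: $V = W|_E$.}
Take any sequence $s_m \to \infty$. For $Q \in V^\perp$ and $y$ in a bounded interval,
\[
	\frac{QF(s_m+y)}{\theta(s_m)} = \frac{QF(s_m+y)}{G_n(s_m+y)} \, \gamma_m(y)
\]
for large $m$. The first factor tends to zero uniformly in $y$, because $QF(s)/G_n(s) \to 0$ as $s \to \infty$. By Proposition~\ref{P:scale}(a), the product tends to zero locally in measure. By Proposition~\ref{P:scale}(b), no subsequence of $(\gamma_m)$ tends to zero almost everywhere. So Lemma~\ref{L:extend}(a) applies.

\step{Step 4: $G_n = O(\theta)$.}
Suppose that $|G_n(s_m)|/\theta(s_m) \to \infty$ for some sequence $s_m \to \infty$. By Proposition~\ref{P:scale}(a), the functions $\psi_m(y) = G_n(s_m+y)/G_n(s_m)$ tend to zero locally in measure. After passing to a subsequence, $N = \{ y : \psi_m(y) \not\to 0 \}$ is null. By \eqref{E:domall}, $N$ satisfies \eqref{E:null}, so it is empty by Lemma~\ref{L:null}. This is impossible, since $\psi_m(0) = 1$.

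\step{Step 5: the form of the limits.}
By Lemma~\ref{L:extend}(b), the expansion \eqref{E:all} holds for all $y$, and $1, H_1, \ldots, H_n$ is a basis of $W$. As $W$ is closed under differentiation, the derivative of $\bH$ equals $\bc + \bH \bB$ for some row vector $\bc$ and some matrix $\bB$. Together with $\bH(0) = \boldsymbol{0}$, this gives
\begin{equation}
\label{E:H}
	\bH(y) = \bc \int_0^y e^{z\bB} \dd z, \qquad \bH(y+u) - \bH(y) = \bH(u) e^{y\bB}.
\end{equation}
Expand $F(s+y+u) - F(s+y)$ by \eqref{E:all}, once at the base point $s+y$ and once at the base point $s$. Since $\theta$ is a scale, we obtain
\[
	\bH(u) \bG(s+y) = \bH(u) e^{y\bB} \bG(s) + o(\theta(s)).
\]
The vectors $\bH(u)$ span $\RR^{1 \times n}$, so
\begin{equation}
\label{E:G}
	\bG(s+y) = e^{y\bB} \bG(s) + o(\theta(s)), \qquad y \in \RR.
\end{equation}

\step{Step 6: $\theta = O(G_n)$.}
By Step~4, $G_n(s+y) = O(\theta(s))$. Suppose that $(e^{y\bB})_{nj} \neq 0$ for some $y$ and some $j < n$. The last row of \eqref{E:G} and \eqref{E:lead} then give $G_{n-1} = O(\theta)$, and so $G_n = o(\theta)$. This implies $\gamma_m \to 0$ pointwise along every sequence $s_m \to \infty$, contrary to Proposition~\ref{P:scale}(b). Hence the last row of \eqref{E:G} reads
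\[
	G_n(s+y) = (e^{y\bB})_{nn} G_n(s) + o(\theta(s)), \qquad y \in \RR.
\]
If $G_n(s_m)/\theta(s_m) \to 0$ for some sequence $s_m \to \infty$, then again $\gamma_m \to 0$ pointwise, which is impossible. Therefore $\theta = O(G_n)$.

The remainders in \eqref{E:all} and \eqref{E:G} are thus $o(G_n(s))$. In particular, $e^{y\bB}$ is upper triangular for every $y$, and so is its derivative $\bB$ at $y = 0$. In view of \eqref{E:H}, this is (i).
\end{proof}

Taking $E = T$ gives a dichotomy.

\begin{corollary}
\label{C:dich}
Let $f$ be measurable and let $\bg$ be a rate vector. Suppose that $T$ is thick and that $h_1, \ldots, h_n$ are linearly independent on $T$. Then exactly one of the following holds.
\begin{itemize}
\item[(a)] $S = T = (0,\infty)$, and the limits are given by \eqref{E:form} with $\bB$ upper triangular.
\item[(b)] The set $T$ has a largest or a smallest element $x^*$ such that the indicator of $\{x^*\}$ is a linear combination of $1, h_1, \ldots, h_n$ on $T$.
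\end{itemize}
\end{corollary}

\begin{proof}
The two cases clearly exclude each other. Since $1 \in T$, the functions $1, h_1, \ldots, h_n$ are linearly independent on $T$. If (a) fails, then by Theorem~\ref{T:main} a non-trivial combination of them vanishes on $T \setminus \{x^*\}$, where $x^*$ is $\sup T$ or $\inf T$. It does not vanish on all of $T$, so $x^* \in T$ and (b) holds.
\end{proof}

\begin{remark}
\label{R:OS}
Theorem~\ref{T:main} contains the characterisation in Theorem~3.9 of \citet{OS}. Under their hypotheses $T$ is thick, and $1, h_1, \ldots, h_n$ are linearly independent on $\{1, x_1, \ldots, x_n\}$. Since the set \eqref{E:Tx} has elements on both sides of $1$, none of these $n+1$ points is the largest or the smallest element of $T$. So (ii) holds with $E = T$.

When (i) holds, \eqref{E:QF} shows as in Step~1 that each $g_i$ agrees up to $o(g_n)$ with a measurable function. For this measurable version of $\bg$, statement (i) is the definition of generalised regular variation in \citet{OS}, which is the starting point of their uniform convergence and representation theorems.
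\end{remark}

\begin{remark}
For $n = 1$ the result reads as follows. Let $f$ be measurable, let $g$ be any positive function, and suppose that $\{f(xt) - f(t)\}/g(t)$ has a finite limit $h(x)$ for each $x$ in a thick set $E$. If $h$ is not constant on $E \setminus \{\inf E, \sup E\}$, then there are $b \in \RR$ and $c \neq 0$ such that, for all $x > 0$,
\[
	\frac{f(xt) - f(t)}{g(t)} \to c \int_1^x u^{b-1} \dd u, \qquad \frac{g(xt)}{g(t)} \to x^b.
\]
\end{remark}

\subsection{Regularly varying rate vectors}

\begin{theorem}[Characterisation theorem for rate vectors]
\label{T:rv}
Let $\bg$ be a measurable rate vector. Then $S = (0,\infty)$ if and only if $S$ is thick and meets both $(0,1)$ and $(1,\infty)$. In that case $\bA(x) = x^{\bB}$ for an upper triangular matrix $\bB$.
\end{theorem}

\begin{proof}
Suppose that $S$ is thick and meets both intervals. By triangularity, $g_n(xt)/g_n(t) \to A_{nn}(x)$ for $x \in S$. Since $S \neq \{1\}$, we can choose $\kappa \in \{0,1\}$ such that $h(x) = x^\kappa A_{nn}(x) - 1$ does not vanish identically on $S$. The function $f(t) = t^\kappa g_n(t)$ satisfies
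\[
	f(xt) = f(t) + h(x) f(t) + o(f(t)), \qquad x \in S.
\]
This is \eqref{E:f} of order one, with $f$ as its own rate function, and condition (iii) of Theorem~\ref{T:main} holds. It follows that $g_n(xt) = O(g_n(t))$ for all $x > 0$.

Row $i$ of \eqref{E:g} is the relation \eqref{E:f} for $f = g_i$, with $h_j = A_{ij}$ for $j \neq i$ and $h_i = A_{ii} - 1$. By Proposition~\ref{P:ORV}, applied to each row, $S = (0,\infty)$ and $\bA$ is continuous. Applying \eqref{E:g} twice and using uniqueness gives $\bA(xy) = \bA(x)\bA(y)$, while $\bA(1)$ is the identity matrix. Now use (F3) and the triangularity of $\bA(x)$. The converse is trivial.
\end{proof}

\section{Examples}
\label{S:examples}

\begin{example}[thickness cannot be weakened]
\label{Ex:thin}
Let $E \subset (0,\infty)$ be any set that is not thick. The multiplicative group $\Gamma$ generated by $E \cup \{2\}$ is null, so its indicator is measurable. For any $n \geq 1$, put
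\[
	f(t) = \ind_\Gamma(t) + \sum_{i=1}^n t^{-i}, \qquad \bg(t) = (t^{-1}, \ldots, t^{-n})'.
\]
For $x \in \Gamma$, relation \eqref{E:f} holds with $h_i(x) = x^{-i} - 1$ and with no remainder at all. For $x \notin \Gamma$ it fails, because $f(xt) - f(t) \to -1$ along $t = 2^m$. So $E \subset T = \Gamma \neq (0,\infty)$. Yet condition (iii) of Theorem~\ref{T:main} holds, and (ii) holds on every infinite subset of $\Gamma$. Similarly, the measurable rate vector $(1 + \ind_\Gamma)\bg$ has $S = \Gamma$.
\end{example}

\begin{example}[measurability of $f$ is needed]
Let $\log \Gamma$ be the group generated by a Hamel basis. This is a thick proper subgroup of $\RR$. The function $f$ of Example~\ref{Ex:thin} is now non-measurable, and again $T = \Gamma$.
\end{example}

\begin{example}[both extreme points matter]
Case (b) of Corollary~\ref{C:dich} occurs for every $n$, at either end.
\begin{itemize}
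\item[(a)] Let $f(t) = e^t$ and $g_i(t) = e^{a_i t}$, where $a_1 > \cdots > a_n > 1$. Then $T = (0, a_n] \cup \{a_1, \ldots, a_{n-1}\}$, and $h_i$ is the indicator of $\{a_i\}$. The functions $1, h_1, \ldots, h_n$ are linearly independent on $T \setminus \{\inf T\}$, and $g_n(xt) = O(g_n(t))$ for all $x < 1$.
\item[(b)] Let $f(t) = e^{-t} + \sum_{i=1}^{n-1} t^{-i}$ and $\bg(t) = (t^{-1}, \ldots, t^{-(n-1)}, e^{-at})'$, where $0 < a < 1$. Then $T = [a, \infty)$, with $h_i(x) = x^{-i} - 1$ for $i < n$ and $h_n$ the indicator of $\{a\}$. The functions $1, h_1, \ldots, h_n$ are linearly independent on $T \setminus \{\sup T\}$, and $g_n(xt) = O(g_n(t))$ for all $x > 1$.
\end{itemize}
So neither half of (ii) or of (iii) in Theorem~\ref{T:main} can be omitted, even if $f$ and $\bg$ are analytic and $T$ is a neighbourhood of $1$. Likewise, the rate functions $e^t$ and $e^{-t}$ have $S = (0,1]$ and $S = [1,\infty)$, so both intervals are needed in Theorem~\ref{T:rv}.
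\end{example}

\begin{example}[dependent limit functions]
Let $n = 1$, $f(t) = e^t$ and $g_1(t) = e^{2t}/t$. Then $T = (0,2)$ and $h_1 \equiv 0$. This set is thick and has no largest or smallest element. Hence linear independence cannot be dropped from Corollary~\ref{C:dich}, nor the assumption on $g_n$ from Proposition~\ref{P:ORV}.
\end{example}

\end{document}
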